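\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Sln}{\mathrm{Sln}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\e}{\varepsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\IT}{\mathbb T}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Arcs, pseudo-arcs and small subcontinua of homogeneous continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-degenerate homogeneous metrizable continuum either is a
solenoid (possibly a circle) or contains indecomposable continua of arbitrarily
small diameter. This follows from two dichotomies. First, every such continuum
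contains an arc or arbitrarily small indecomposable continua, which Krupski and
Prajs had shown for hereditarily unicoherent continua. Second, in a homogeneous
curve other than a solenoid every arc is a limit of pseudo-arcs. Thus the
solenoids are the only homogeneous continua that contain an arc but no
hereditarily indecomposable continuum, and the only ones whose small subcontinua
are Suslinian. These characterizations fail for a non-metrizable continuum with
Suslinian number $\mathfrak c$.
\end{abstract}

\maketitle

In this paper we determine the homogeneous continua whose small subcontinua are
decomposable. Except in Remark~\ref{example}, a {\em continuum} is a non-empty
compact connected metrizable space, and a {\em curve} is a one-dimensional
continuum. A continuum is {\em homogeneous} if its homeomorphism group acts
transitively. A non-degenerate continuum is {\em decomposable} if it is a union of
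two proper subcontinua and {\em indecomposable} otherwise. It is {\em hereditarily}
(in)decomposable if all its non-degenerate subcontinua are (in)decomposable. A
{\em solenoid} is an inverse limit of circles with covering bonding maps, so the
circle counts as a solenoid.

A continuum is {\em Suslinian} if every disjoint family of its non-degenerate
subcontinua is countable. Banakh, Fedorchuk, Nikiel and Tuncali
\cite[Proposition 4]{BFNT} showed that Suslinian continua are hereditarily
decomposable even without metrizability. Daniel, Nikiel, Treybig, Tuncali and
Tymchatyn \cite{DNTTT} proved that a non-degenerate homogeneous Suslinian continuum
is a simple closed curve. If one restricts only the {\em small} subcontinua, then
all solenoids appear, since their non-degenerate proper subcontinua are arcs. The
question is whether anything else appears.

Several results give a negative answer under extra assumptions. Bing \cite{B60}
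proved that the circle is the only homogeneous plane continuum containing an arc.
Hagopian \cite{Ha} proved that a homogeneous continuum whose non-degenerate proper
subcontinua are arcs is a solenoid. Krupski \cite{Kr} obtained the same conclusion
when there are no non-trivial terminal subcontinua and no small $\infty$-ods.
Krupski and Prajs \cite{KP} showed that a homogeneous {\em hereditarily unicoherent}
continuum contains an arc or arbitrarily small indecomposable continua.

We make no assumption on planarity, branching or unicoherence. Our main result,
Theorem~\ref{main}, says that {\em a non-degenerate homogeneous continuum is a
solenoid or contains arbitrarily small indecomposable continua, and in the presence
of an arc these can be chosen hereditarily indecomposable}. The proof has two
independent parts. Theorem~\ref{arc} produces an arc, and Theorem~\ref{pseudo}
shows that outside solenoids arcs can be folded into pseudo-arcs.

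Throughout, $X$ is a non-degenerate homogeneous continuum with a metric $d$. For a
homeomorphism $h$ of $X$ put $\|h\|=\max_x d(x,h(x))$. Then $\|h^{-1}\|=\|h\|$ and
$\|gh\|\le\|g\|+\|h\|$. We shall use the following known results.
\begin{itemize}
\item (The Effros Theorem \cite{Ef}.) For every $\e>0$ there is $\delta>0$ such that
whenever $d(x,y)<\delta$, some homeomorphism $h$ of $X$ with $\|h\|<\e$ takes $x$
to $y$.
\item (Kuratowski \cite[\S48]{Ku}.) A hereditarily decomposable continuum which is
irreducible between points $a$ and $b$ has a monotone map onto $[0,1]$ taking $a$
to $0$ and $b$ to $1$.
\item (Bing \cite{B51a}, \cite{B51b}.) Every chainable hereditarily indecomposable
continuum is a pseudo-arc. Every metrizable compactum of dimension $\ge2$ contains a
hereditarily indecomposable continuum.
\item (Aarts, Hagopian and Oversteegen \cite{AHO}, see also \cite{CH}.) A homogeneous
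continuum which is locally a product of a zero-dimensional space and an interval
is a solenoid.
\end{itemize}
Spaces of subcontinua carry the Hausdorff metric. For a compact set $N$ let
$\Comp(N)$ be the space of its components, which is compact, metrizable and
zero-dimensional. The component containing a continuum $C\subset N$ is denoted by
$[C]_N$.

Following components of neighborhoods by means of the Effros Theorem is a standard
method, see for instance \cite{PW}. We need a relative form of it. Let $B\subset X$
be a continuum and $O\supset B$ an open set. A continuum $K\subset X$ will be called
{\em $(B,O)$-tame} if there are $\e>0$ and a compact set $N\subset O$ such that
$$
\|h\|<\e\ \text{ and }\ hK\cap K\ne\emptyset\quad\Longrightarrow\quad
B\cup hB\text{ lies in a subcontinuum of }N.
$$
Otherwise $K$ is {\em $(B,O)$-wild}. Points are identified with singletons.

\begin{lemma}\label{label}
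If $K$ is $(B,O)$-tame, then there are $\eta>0$, an open set $W\supset K$, a compact
set $N\subset O$ and a continuous map $\psi:W\to\Comp(N)$ such that
$$hK\subset W,\quad hB\subset N\quad\text{and}\quad\psi(hK)=\{[hB]_N\}
\qquad\text{whenever }\|h\|<\eta.$$
Consequently, if $\|h\|<\eta$ and $K\cup hK$ lies in a subcontinuum of $W$, then
$B\cup hB$ lies in a subcontinuum of $N$.
\end{lemma}

\begin{proof}
Let $\e$ and $N_0$ witness the tameness; note that $B\subset N_0$. Choose
$\eta<\e/2$ so that the closed $\eta$-neighborhood $N$ of $N_0$ lies in $O$. Put
$W=\bigcup_{\|h\|<\eta}hK$ and $\psi(y)=[hB]_N$ for $y\in hK$, $\|h\|<\eta$.

Suppose that also $y\in gK$ with $\|g\|<\eta$. Then $h^{-1}gK$ meets $K$, so some
continuum $C\subset N_0$ contains $B\cup h^{-1}gB$. The continuum $hC\subset N$
contains $hB\cup gB$. Hence $\psi$ is well-defined.

If $y_n\to y\in hK$, take homeomorphisms $g_n$ with $g_n(y)=y_n$ and $\|g_n\|\to0$.
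For large $n$ we have $\|g_nh\|<\eta$, so $y_n\in W$ and
$\psi(y_n)=[g_nhB]_N\to[hB]_N$. Thus $W$ is open and $\psi$ is continuous. The last
assertion holds because $\psi$ is constant on connected sets.
\end{proof}

\begin{lemma}\label{wild}
For a fixed pair $(B,O)$ the following hold.
\begin{enumerate}
\item $B$ is tame, and subcontinua of tame continua are tame.
\item The intersection of a chain of wild continua is wild.
\item The union of two intersecting tame continua is tame.
\item Every hereditarily decomposable wild continuum contains a wild point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the definition.

(2) Suppose that the intersection $K$ is tame, and apply Lemma~\ref{label}. Some
member $K'$ of the chain lies in $W$. If $\|h\|$ is small and $hK'$ meets $K'$, then
$K'\cup hK'$ is a subcontinuum of $W$ containing $K\cup hK$. So $K'$ is tame, a
contradiction.

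(3) Let $\e$ and $N_0$ witness the tameness of both $K_1$ and $K_2$. Decrease $\e$ so
that the closed $2\e$-neighborhood $N$ of $N_0$ lies in $O$. Call $g$ {\em admissible}
if $\|g\|<\e$ and $gK_i$ meets $K_i$ for some $i$. For such $g$ fix a continuum
$C_g\subset N_0$ containing $B\cup gB$. If $h=g_1g_2g_3$ with admissible factors, then
$C_{g_1}\cup g_1C_{g_2}\cup g_1g_2C_{g_3}$ is a subcontinuum of $N$ containing
$B\cup hB$.

It remains to factor in this way every sufficiently small $h$ such that $h(x)=y$ for
some $x,y\in K_1\cup K_2$. If $x,y$ lie in the same $K_i$, then $h$ is admissible, as
is the identity. So let $x\in K_1$ and $y\in K_2$. By compactness, $x$ and $y$ are
close to a point $c\in K_1\cap K_2$, uniformly as $\|h\|\to0$. Hence for small
$\|h\|<\e/3$ there are homeomorphisms $u,v$ of norm $<\e/3$ with $u(x)=c$ and $v(c)=y$.
They are admissible, and so is $v^{-1}hu^{-1}$, which fixes $c$. Finally,
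$h=v(v^{-1}hu^{-1})u$.

(4) By (2) there is a minimal wild subcontinuum. By (3) it is not decomposable, so
it is a point.
\end{proof}

Two independent kinds of wildness produce an indecomposable continuum.

\begin{proposition}\label{double}
Let a hereditarily decomposable continuum $T\subset X$ be the union of subcontinua $A$
and $B$. If $T$ is both $(A,O_A)$-wild and $(B,O_B)$-wild for some open sets
$O_A\supset A$ and $O_B\supset B$, then every neighborhood of $T$ contains an
indecomposable continuum.
\end{proposition}

\begin{proof}
We abbreviate the two properties to $A$-wild and $B$-wild. By Lemma~\ref{wild}(2)
there is a minimal continuum $S\subset T$ having both of them. It contains a $B$-wild
point $a$ and an $A$-wild point $b$. Each point of $T$ is $A$-tame or $B$-tame, so
$a\ne b$. By minimality $S$ is irreducible between $a$ and $b$. Take a monotone
surjection $\varphi:S\to[0,1]$ with $\varphi(a)=0$ and $\varphi(b)=1$. The proper
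subcontinuum $S_0=\varphi^{-1}[0,\frac23]$ contains $a$, so it is $B$-wild and hence
$A$-tame. Likewise $S_1=\varphi^{-1}[\frac13,1]$ is $B$-tame. Lemma~\ref{label} gives
maps $\psi_0:W_0\to\Comp(N_A)$ and $\psi_1:W_1\to\Comp(N_B)$, where $W_i\supset S_i$.

Embed $\Comp(N_A)$ and $\Comp(N_B)$ into two skew lines in $\IR^3$, one into each.
Distinct segments joining these lines can meet only at a common end point. Choose a
map $f:X\to[0,1]$ equal to $0$ on a neighborhood of $\varphi^{-1}[0,\frac13]$ and to
$1$ on a neighborhood of $\varphi^{-1}[\frac23,1]$. Inside the given neighborhood of
$T$ choose a compact neighborhood $Y$ of $S$ with $Y\cap\{f<1\}\subset W_0$ and
$Y\cap\{f>0\}\subset W_1$. Omitting a term when its coefficient vanishes, we obtain a
continuous map
$$\Phi=(1-f)\psi_0+f\psi_1:Y\to\IR^3.$$

Fix $\eta>0$ so small that the following holds for all $g$ in $G=\{g:\|g\|<\eta\}$:
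the conclusion of Lemma~\ref{label} applies to $\psi_0$ and $\psi_1$; we have
$gS\subset Y$, $g^{-1}N_A\subset O_A$ and $g^{-1}N_B\subset O_B$; and $f$ equals $0$ on
$g\varphi^{-1}[0,\frac13]$ and $1$ on $g\varphi^{-1}[\frac23,1]$. Then $\Phi(gS)$ is
the segment with end points
$$\Phi(g(a))=[gA]_{N_A}\qquad\text{and}\qquad\Phi(g(b))=[gB]_{N_B}.$$

Put $p_i=a$ for even $i$ and $p_i=b$ for odd $i$. We claim that
\begin{itemize}
\item[$(*)$] for each $i$, every $g\in G$ is a uniform limit of elements $g'\in G$ with
$g'(p_i)=g(p_i)$ and $\Phi(g'(p_{i+1}))\ne\Phi(g(p_{i+1}))$.
\end{itemize}
Indeed, since $a$ is $B$-wild, there are arbitrarily small $h$ fixing $a$ such that no
subcontinuum of $g^{-1}N_B$ contains $B\cup hB$. Then $g'=gh$ works for even $i$. The
case of odd $i$ is symmetric.

A {\em string} is a sequence $(g_1,\dots,g_n)$ in $G$ with $g_i(p_i)=g_{i+1}(p_i)$
for $1\le i<n$. The map $\Phi$ takes the continuum $\bigcup_ig_iS$ onto the polygonal
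line with vertices $v_0=\Phi(g_1(p_0))$ and $v_i=\Phi(g_i(p_i))$, $1\le i\le n$. If
these vertices are distinct, then this line is an arc, and we call the string
{\em simple}.

Every string can be approximated by simple strings of the same length. To see this,
suppose that $v_0,\dots,v_{k-1}$ are distinct and $v_k$ is one of them. By $(*)$ choose
$g_k'$ close to $g_k$ with $g_k'(p_{k-1})=g_k(p_{k-1})$ and $\Phi(g'_k(p_k))\ne v_k$.
Replace $g_i$ by $g_k'g_k^{-1}g_i$ for all $i\ge k$. The result is a string with the
same vertices $v_0,\dots,v_{k-1}$. Its $k$th vertex is close to $v_k$ but different
from it, so it is not among them. Now proceed by induction on $k$.

Let $\K$ be the closure of the family of arcs of simple strings in the space of
subcontinua of $\Phi(Y)$. Members of $\K$ meet both skew lines, and by compactness
each of them is the $\Phi$-image of a subcontinuum of $Y$. Given disjoint open sets
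$U,V\subset\IR^3$, call $D\in\K$ {\em split} if there are disjoint open sets $O_0,O_1$
such that $D\subset U\cup O_0\cup O_1$ and both $O_0$ and $O_1$ meet $D\cap V$. This is
an open condition on $D$.

Suppose that the arc $L$ of a simple string $(g_1,\dots,g_n)$ meets $U$ and $V$. The
sequence $(g_1,\dots,g_n,g_n,\dots,g_1,g_1,\dots,g_n)$ is a string whose line runs
through $L$ three times. The arc of a nearby simple string is close to $L$, has a point
of $U$ on its second run, and meets $V$ on its first and third runs. So it is split.
It follows that the members of $\K$ which meet $U$ and $V$ and are not split form a
nowhere dense subset of $\K$.

By the Baire Theorem some $D\in\K$ is split for all disjoint $U,V$ from a countable
base that both meet $D$. If a proper subcontinuum $C$ of $D$ had interior points, we
could choose such $U,V$ with $U\cap C=\emptyset$ and $D\cap V\subset C$. Then $O_0$ and
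$O_1$ would disconnect $C$. Hence $D$ is indecomposable. A minimal subcontinuum of $Y$
mapped by $\Phi$ onto $D$ is then indecomposable too.
\end{proof}

Let us write $K\preceq B$ if $K$ is $(B,O)$-tame for every open set $O\supset B$.

\begin{proposition}\label{top}
Suppose that $X$ contains no indecomposable continuum of diameter $<\e_0$. Then every
continuum $K\subset X$ of diameter $<\e_0$ has a point $z$ with $K\preceq\{z\}$.
\end{proposition}

\begin{proof}
The relation $\preceq$ is transitive. Indeed, let $K\preceq T\preceq B$ and let
$O\supset B$ be open. Lemma~\ref{label}, applied to the $(B,O)$-tame continuum $T$,
gives an open set $W\supset T$. Since $K$ is $(T,W)$-tame, the last assertion of that
lemma shows that $K$ is $(B,O)$-tame.

Consider the family of continua $T\subset K$ with $K\preceq T$. It contains $K$. It is
closed under intersections of chains, because a neighborhood of the intersection
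contains a member of the chain. Let $T$ be a minimal member. If $T$ is non-degenerate,
then it is a union of proper subcontinua $A$ and $B$. Some neighborhood of $T$ has
diameter $<\e_0$, so Proposition~\ref{double} gives $T\preceq A$ or $T\preceq B$. By
transitivity this contradicts the minimality of $T$.
\end{proof}

We can now remove unicoherence from the theorem of Krupski and Prajs.

\begin{theorem}\label{arc}
Every non-degenerate homogeneous continuum $X$ contains an arc or contains
indecomposable continua of arbitrarily small diameter.
\end{theorem}

\begin{proof}
Suppose that $X$ contains no indecomposable continuum of diameter $<\e_0$, and call
continua of diameter $<\e_0$ {\em small}. Fix an open set $V$ and a number $\delta>0$.
A continuum $K\subset V$ will be called {\em fine} if there are a compact set
$N\subset V$ and a positive $\delta'<\delta$ such that any two points of $K$ are joined
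by a finite sequence of subcontinua of $N$, each of diameter $\le\delta'$ and each
meeting the next. Points of $V$ are fine, and so is the union of two intersecting fine
continua.

We claim that a small fine continuum $K$ has a neighborhood $W'$ such that all continua
$K'$ with $K\subset K'\subset W'$ are fine. Let $N$ and $\delta'$ be as above, and let
$z\in K$ be given by Proposition~\ref{top}. Take an open neighborhood $O\subset V$ of
$z$ of diameter $\le\delta'$. Lemma~\ref{label} for the pair $(\{z\},O)$ gives $\eta$,
$W$ and a compact set $N_z\subset O$. Decrease $\eta$ so that $\delta'+2\eta<\delta$
and the closed $\eta$-neighborhood $N'$ of $N$ lies in $V$. By the Effros Theorem,
$W'=\bigcup_{\|h\|<\eta}hK\subset W$ is a neighborhood of $K$.

Let $K\subset K'\subset W'$ and $y\in K'$. Write $y=h(y_0)$ with $y_0\in K$ and
$\|h\|<\eta$. The continuum $K'\cup hK\subset W$ contains $K\cup hK$, so $z$ and $h(z)$
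lie in a subcontinuum of $N_z$. Moreover, $h$ carries a sequence joining $z$ to $y_0$
onto a sequence of subcontinua of $N'$ of diameter $\le\delta'+2\eta$ joining $h(z)$ to
$y$. Thus $N'\cup N_z$ and $\delta'+2\eta$ witness that $K'$ is fine.

By the claim, a small continuum in $V$ which is not fine contains a minimal such
continuum. The latter is neither a point nor decomposable, which is impossible. So all
small continua in $V$ are fine, for all $V$ and $\delta$.

Take distinct points $x,y$ of a small continuum, and put $Q_0=\{0,1\}$, $\gamma(0)=x$,
$\gamma(1)=y$. We construct finite sets $Q_0\subset Q_1\subset\dots\subset[0,1]$ with
dense union and extend $\gamma$ over them, so that for consecutive $q,q'\in Q_n$ the
points $\gamma(q),\gamma(q')$ lie in a continuum $K_{q,q'}$ of diameter $<2^{-n}\e_0$.
To pass to $Q_{n+1}$, join $\gamma(q)$ to $\gamma(q')$ by a sequence of continua of
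diameter $<2^{-n-1}\e_0$ in the $2^{-n}\e_0$-neighborhood of $K_{q,q'}$. Then subdivide
$[q,q']$ accordingly, repeating terms if necessary. All later values of $\gamma$ on
$[q,q']$ lie within $2^{1-n}\e_0$ of $K_{q,q'}$. Hence $\gamma$ is uniformly continuous
and extends to a path from $x$ to $y$, whose image contains an arc.
\end{proof}

Next we study homogeneous curves that contain arcs. From now on an arc is an injective
path, often identified with its oriented image, and $\gamma+\gamma'$ denotes
concatenation. The {\em Fr\'echet distance} $\rho(\gamma,\gamma')$ of two paths is the
infimum of the uniform distances between their reparametrizations by non-decreasing
continuous surjections from $[0,1]$. It is a pseudometric, and
$\rho(h\gamma,\gamma)\le\|h\|$. Adding or removing a piece of diameter $r$ at an end
moves a path by at most $r$. Recall that by {\em erasing loops} a path with distinct
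end points can be reduced to an arc with the same end points, whose points are visited
by the path in the same order.

We say that an arc $\alpha:[0,1]\to X$ has a {\em bottleneck} if there are a point
$p\ne\alpha(0)$ and $\e>0$ such that every path $\gamma$ starting at $\alpha(0)$ with
$\rho(\gamma,\alpha)<\e$ passes through $p$. The function $\tau$ in the next proof is
modelled on Whitney's construction of cross-sections \cite{W33}.

\begin{proposition}\label{neck}
If some arc in a homogeneous curve $X$ has a bottleneck, then $X$ is a solenoid.
\end{proposition}

\begin{proof}
Let $\alpha$, $p$ and $\e$ be as in the definition. Testing it on $\alpha$ and on
slightly shorter arcs, we see that $p=\alpha(t_0)$ with $0<t_0<1$. We may assume that
$d(p,\alpha(1))>\e$. Put $\beta=\alpha|[t_0,1]$. Choose an open neighborhood $O$ of $p$
of diameter $<\e/8$ such that each $z\in O$ equals $g_z(p)$ for a homeomorphism $g_z$
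with $\|g_z\|<\e/8$. Put $F_z=g_z\beta$.

\smallskip
{\em Step 1. For each $z\in O$ there are points $q\ne z$, arbitrarily close to $z$,
which lie on every path $\gamma$ starting at $z$ with $\rho(\gamma,\beta)<\e/2$.}

For $t<t_0$ choose $h_t$ with $h_t(p)=\alpha(t)$ and $\|h_t\|\to0$ as $t\to t_0$. If
$t$ is close to $t_0$, then for all such $\gamma$ the path
$\alpha|[0,t]+h_tg_z^{-1}\gamma$ is within $\e$ of $\alpha$. So it passes through $p$,
and $\gamma$ passes through $q_t=g_zh_t^{-1}(p)$. Clearly $q_t\ne z$ and $q_t\to z$.

\smallskip
{\em Step 2. Two arcs $\gamma,\gamma'$ which start at the same point of $O$ and are
within $\e/4$ of $\beta$ coincide until they first leave $O$.}

Both arcs end outside $O$. Suppose that their maximal common initial subarc lies in
$O$, and let $w_0$ be its end. There are points $x\in\gamma\setminus\gamma'$ following
$w_0$ and arbitrarily close to it. Let $w$ be the last point of $\gamma$ before $x$
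which lies on $\gamma'$. If $x$ is close enough to $w_0$, then the parts of $\gamma$ and
$\gamma'$ preceding $w$ lie in $O$. So the parts following $w$ are within $\e/2$ of
$\beta$. By Step 1 they have common points $q\ne w$ arbitrarily close to $w$. Such
points lie on $\gamma$ between $w$ and $x$, contrary to the choice of $w$.

\smallskip
Fix an open neighborhood $O_1$ of $p$ with closure in $O$. By a {\em flow arc} we mean
an initial subarc of some $F_z$ which is contained in $O_1$. Step 2 gives the following.
\begin{itemize}
\item Subarcs of flow arcs are flow arcs. Of two flow arcs with the same initial point,
one contains the other.
\item If $J$ is a flow arc, then so is $hJ$ for all sufficiently small $h$.
\item $J_0=\alpha|[t_1,t_2]$ is a flow arc for some $t_1<t_0<t_2$.
\end{itemize}

\smallskip
{\em Step 3. There is a continuous function $\tau:O_1\to\IR$ which strictly increases
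along flow arcs.}

Take a map $\lambda:X\to[0,1]$ equal to $1$ on $O_1$ and to $0$ outside $O$. For a path
$\gamma$ consider the compact set
$$\Gamma(\gamma)=(X\times\{0\})\cup\{(\gamma(r),s):0\le s\le\min_{r'\le r}\lambda(\gamma(r'))\}
\subset X\times[0,1].$$
It depends continuously on $\gamma$, and only on the part of $\gamma$ before it first
leaves $O$. By Step 2, $\Gamma(F_{h(z)})=\Gamma(hF_z)$ for $z\in O_1$ and small $h$. So
$z\mapsto\Gamma(F_z)$ is continuous on $O_1$ by the Effros Theorem. If a non-degenerate
flow arc leads from $z$ to $w$, then $\Gamma(F_w)\subsetneq\Gamma(F_z)$, again by
Step 2. Let $\omega$ be a Whitney map for $X\times[0,1]$, that is, a continuous
real function on its non-empty compact subsets which is strictly increasing with
respect to inclusion. Put $\tau(z)=\omega(\Gamma(F_p))-\omega(\Gamma(F_z))$.

\smallskip
We have $\tau(p)=0$. Choose $c>0$ with $[-3c,3c]\subset\tau(J_0)$, and let $y_0\in J_0$
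satisfy $\tau(y_0)=-c$. By the Effros Theorem $y_0$ has an open neighborhood
$O_2\subset O_1$ each point $y$ of which lies on a flow arc $J_y$ with
$\tau(J_y)\supset[-2c,2c]$. The set $Z=O_2\cap\tau^{-1}(-c)$ is locally compact. Define
$$\Psi:Z\times[-c,c]\to X$$
by letting $\Psi(y,s)$ be the point of $J_y$ at which $\tau=s$. This does not depend on
the choice of $J_y$. For points near $y$ we may therefore use images of $J_y$ under
small homeomorphisms, which shows that $\Psi$ is continuous.

\smallskip
{\em Step 4. The space $Z$ is zero-dimensional.}

Otherwise $Z$ contains a continuum $C$ with distinct points $y_1,y_2$. For a short
interval $I=[-c,s]$ the sets $\Psi(\{y_1\}\times I)$ and $\Psi(\{y_2\}\times I)$ are
disjoint. So are $\Psi(C\times\{-c\})$ and $\Psi(C\times\{s\})$. Since $\dim X=1$, these
two pairs have disjoint partitions in $X$, see \cite[1.7.9]{En}. Their preimages are
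disjoint partitions in $C\times I$, one between $\{y_1\}\times I$ and $\{y_2\}\times I$
and the other between $C\times\{-c\}$ and $C\times\{s\}$. Such partitions would persist
in $U\times I$ for a neighborhood $U$ of $C$ in the Hilbert cube. Since $U$ contains an
arc from $y_1$ to $y_2$, we would get disjoint partitions between the two pairs of
opposite sides of a square, which is impossible.

\smallskip
{\em Step 5. The map $\Psi$ is injective.}

Otherwise $\Psi(y_1,s)=\Psi(y_2,s)$ for some $s$ and $y_1\ne y_2$. Choose a compact open
set $D\subset Z$ containing $y_2$ but not $y_1$. By compactness there is a least $m$
such that $w=\Psi(y_1,m)$ equals $\Psi(y,m)$ for some $y\in D$. Clearly $m>-c$. Let $J$
be the part of $J_y$ on which $-2c\le\tau\le m$. For $s<m$ close to $m$ take a small
homeomorphism $h$ with $h(w)=\Psi(y_1,s)$. Then $hJ$ is a flow arc ending at
$\Psi(y_1,s)$. It crosses the level $\tau=-c$ at a point $y'$ close to $y$, so $y'\in D$.
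Now $\Psi(y',s)=\Psi(y_1,s)$ contradicts the minimality of $m$.

\smallskip
Let $D\subset Z$ be a compact open neighborhood of $y_0$. Then $\Psi$ embeds
$D\times[-c,c]$ into $X$. The image is a neighborhood of $p$, because every point near
$p$ lies on a flow arc $hJ_0$ with small $h$, and this arc crosses the level $\tau=-c$
in $D$. By homogeneity $X$ is locally a product of a zero-dimensional space and an
interval. So $X$ is a solenoid by \cite{AHO}.
\end{proof}

In the absence of bottlenecks every arc can be forked. The proof adapts the usual
construction of two independent paths in a $2$-connected graph, which goes back to
Whitney \cite{W32}, and keeps control of the Fr\'echet distance.

\begin{lemma}\label{fork}
Suppose that no arc in $X$ has a bottleneck. For every arc $\alpha:[0,1]\to X$ and all
$s\in(0,1)$ and $\e>0$ there are $s'\in(0,1)$ with $|s'-s|<\e$ and arcs $\beta,\beta'$
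starting at $\alpha(s')$ such that both are within $\e$ of $\alpha|[s,1]$, and any two
of the sets $\beta$, $\beta'$, $\alpha[0,s']$ meet only at $\alpha(s')$.
\end{lemma}

\begin{proof}
Extend $\alpha^{-1}$ to a map $f:X\to[0,1]$. Call a path {\em $\eta$-monotone} if
$d(x,\alpha(f(x)))<\eta$ for all its points $x$, and $f(y)>f(x)-\eta$ whenever $y$
follows $x$ on it. Fix a positive $\eta<\min\{\e,s,(1-s)/2\}$ so small that every
$2\eta$-monotone path on which $f$ starts in $(s-\eta,s+\eta)$ and ends above $1-\eta$
is within $\e$ of $\alpha|[s,1]$. This is possible: compare such a path $\gamma$ with
the path $r\mapsto\alpha(\max_{r'\le r}f(\gamma(r')))$.

Let $t\in[s+\eta,1-\eta]$. Since $\alpha|[s,1]$ has no bottleneck, there is an
$\eta$-monotone path which starts at $\alpha(s)$, misses $\alpha(t)$, and ends where
$f>1-\eta$. Stop it at its first point on $\alpha[t,1]$, if there is one. Then discard
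the part before its last point on $\alpha[0,t]$ and erase loops. We obtain an
$\eta$-monotone arc $E_t$ starting at a point $\alpha(a_t)$ with $s-\eta<a_t<t$. Either
it ends at a point $\alpha(b_t)$ with $b_t>t$, or it ends outside $\alpha$ at a point
where $f>1-\eta$; in the latter case put $b_t=\infty$. No other point of $E_t$ lies on
$\alpha$, and $f(E_t)\subset(a_t-\eta,b_t+\eta)$.

From the intervals $(a_t,b_t)$ select a minimal cover $(a_1,b_1),\dots,(a_k,b_k)$ of
$[s+\eta,1-\eta]$, and let $E_1,\dots,E_k$ be the corresponding arcs. With a suitable
numbering both $a_i$ and $b_i$ increase, $a_{i+1}<b_i$, and $b_i\le a_{i+2}$. Put
$s'=a_1$. Below, $\alpha|[r,\infty]$ means $\alpha|[r,1]$.

Start with $\beta=E_1$ and $\beta'=\alpha|[a_1,b_1]$. Suppose that for some $i<k$ we have
arcs $\beta,\beta'$ from $\alpha(a_1)$ to $\alpha(b_i)$ which meet only at their ends
and miss $\alpha(b_i,1]$. The arc $\delta=\alpha|[a_1,a_{i+1}]+E_{i+1}$ misses
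$\alpha(b_i)$. Let $q$ be its last point on $\beta\cup\beta'$, say $q\in\beta$. Replace
the part of $\beta$ after $q$ by the part of $\delta$ after $q$, and replace $\beta'$
by $\beta'+\alpha|[b_i,b_{i+1}]$. The new arcs have no common points except
$\alpha(a_1)$ and, if $b_{i+1}<\infty$, their end $\alpha(b_{i+1})$. They miss
$\alpha(b_{i+1},1]$. After the last step both arcs end where $f>1-\eta$. If they have a
common end, shorten one of them slightly. They miss $\alpha[0,a_1)$ by construction.

It remains to check that both arcs are $2\eta$-monotone. Each is a concatenation of
positively oriented pieces of $\alpha$ and of the arcs $E_i$, the latter occurring with
strictly increasing indices. Let $y$ follow $x$ on one of them. The function $f$
increases along the pieces of $\alpha$. So if at most two of the $E_i$ are used between
$x$ and $y$, then $f(y)>f(x)-2\eta$. Otherwise let $E_i$ be the first and $E_l$ the last
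one used. Then $l\ge i+2$, so $f(x)<b_i+\eta$ and $f(y)>a_l-\eta\ge b_i-\eta$.
\end{proof}

For $0<s<t<1$, the {\em fold} of a path $\alpha:[0,1]\to X$ along $[s,t]$ is the path
which follows $\alpha$ from $0$ to $t$, then back to $s$, and then forward to $1$.

\begin{lemma}\label{fold}
If no arc in $X$ has a bottleneck, then every fold of an arc is a limit of arcs in the
Fr\'echet distance.
\end{lemma}

\begin{proof}
Consider the fold of an arc $\alpha$ along $[s,t]$. Apply Lemma~\ref{fork} to the
reversed arc at the point $\alpha(t)$. We obtain $t'$ close to $t$ and arcs
$\sigma,\sigma'$ close to $\alpha|[0,t]$ which end at $c=\alpha(t')$, such that
$\sigma$, $\sigma'$ and $\alpha[t',1]$ pairwise meet only at $c$. Then
$\alpha_1=\sigma'+\alpha|[t',1]$ is an arc close to $\alpha$. Choose a non-end point
$e_0$ of $\sigma'$ such that the part of $\sigma'$ after $e_0$ is close to
$\alpha|[s,t]$.

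Keeping these arcs fixed, apply Lemma~\ref{fork} to $\alpha_1$ at $e_0$ with a much
smaller error $\e'$. We obtain a point $e\in\sigma'$ close to $e_0$ and arcs
$\beta,\beta'$ starting at $e$, otherwise disjoint, and close to the part of $\alpha_1$
after $e$. Let $\pi$ be the arc which follows $\sigma$ to $c$ and then follows $\sigma'$
backwards to $e$. Let $q$ be the first point of $\pi$ on $\beta\cup\beta'$, say
$q\in\beta$. Follow $\pi$ to $q$, then $\beta$ backwards from $q$ to $e$, and then
$\beta'$. This path is an arc.

Either $q\in\sigma'$, or $q\in\sigma$; in the latter case $q$ tends to $c$ as
$\e'\to0$, because $\sigma\cap\alpha_1=\{c\}$. Since $\alpha_1$ is injective, in both
cases the Fr\'echet distance between the parts of $\pi$ and of the reversed $\beta$
leading from $q$ to $e$ tends to $0$ with $\e'$. So our arc is close to $\pi$ followed
by the part of $\alpha_1$ after $e$, and this path is close to the given fold.
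\end{proof}

We combine this with the category method of Bing \cite{B51a} and a crookedness
condition of the kind introduced by Krasinkiewicz and Minc \cite{KM}.

\begin{theorem}\label{pseudo}
If a homogeneous curve $X$ is not a solenoid, then every arc in $X$ is a limit of
pseudo-arcs contained in $X$, in the Hausdorff metric.
\end{theorem}

\begin{proof}
By Proposition~\ref{neck} no arc in $X$ has a bottleneck. Let $\K$ be the space of all
non-degenerate continua which are limits of arcs in $X$. It is locally compact. For each
$n$, the continua that can be covered by a chain of open sets of diameter $<1/n$ form
an open set containing all arcs. So the chainable continua are comeager in $\K$. It
suffices to show the same for the hereditarily indecomposable ones.

For disjoint open sets $U,V$ and closed sets $P\subset U$, $Q\subset V$, let
$\mathcal F$ be the set of all $K\in\K$ containing intersecting subcontinua $A,B$ such
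that $A$ meets $P$ and misses $V$, while $B$ meets $Q$ and misses $U$. The set
$\mathcal F$ is closed. Countably many sets of this form cover all members of $\K$ that
contain a decomposable continuum. So we need only approximate a given arc $\alpha$ by
arcs outside $\mathcal F$.

Call a subpath of a path, run in either direction, {\em straight} if it leads from $P$
to $Q$ and is a concatenation of a path missing $V$ and a path missing $U$. An arc
belonging to $\mathcal F$ has a straight subpath. By compactness, a Fr\'echet limit of
paths with straight subpaths has one too.

There are only finitely many minimal parameter intervals on which $\alpha$ joins $P$ and
$Q$. In the interior of each of them choose an interval with one end mapped into $U$
and the other into $V$, in the same order as $P$ and $Q$. Let $\zeta$ be obtained by
folding $\alpha$ along all the chosen intervals. Every subpath of $\zeta$ leading from
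$P$ to $Q$, in either direction, visits $V$ and afterwards $U$. So it is not straight.
Applying Lemma~\ref{fold} to the chosen intervals one after another, we see that $\zeta$
is a Fr\'echet limit of arcs. These arcs converge to $\alpha$ in the Hausdorff metric,
and all but finitely many of them lie outside $\mathcal F$.
\end{proof}

Theorems~\ref{arc} and \ref{pseudo} together give our main result.

\begin{theorem}\label{main}
For a non-degenerate homogeneous metrizable continuum $X$ the following conditions are
equivalent:
\begin{enumerate}
\item $X$ is a solenoid;
\item all sufficiently small subcontinua of $X$ are Suslinian;
\item all sufficiently small non-degenerate subcontinua of $X$ are decomposable;
\item $X$ contains an arc and does not contain hereditarily indecomposable continua of
arbitrarily small diameter.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) holds because the non-degenerate proper subcontinua
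of a solenoid are arcs. Next, (2)$\Rightarrow$(3) follows from
\cite[Proposition 4]{BFNT}, and (3)$\Rightarrow$(4) from Theorem~\ref{arc}.

Assume (4). If $\dim X\ge2$, then by the sum theorem $X$ has arbitrarily small closed
subsets of dimension $\ge2$. By Bing's theorem they contain hereditarily indecomposable
continua, contrary to (4). So $X$ is a curve. It contains arbitrarily small arcs but not
arbitrarily small pseudo-arcs, and hence is a solenoid by Theorem~\ref{pseudo}.
\end{proof}

In particular, arcs can be replaced by arbitrary decomposable continua in Hagopian's
characterization \cite{Ha}.

\begin{corollary}
A non-degenerate homogeneous continuum is a solenoid if and only if all its
non-degenerate proper subcontinua are decomposable.
\end{corollary}

\begin{corollary}\label{cor}
The solenoids are the only homogeneous continua that contain an arc but no hereditarily
indecomposable continuum.
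\end{corollary}

The theorem of \cite{DNTTT} holds for all Hausdorff continua. Ours does not, as an atomic
resolution of the circle shows. The method of construction is Fedorchuk's \cite{Fe};
compare also the non-metrizable homogeneous continuum of W.J.~Charatonik \cite{Ch}.
Recall from \cite{BFNT} that the {\em Suslinian number} $\Sln(Z)$ is the supremum of the
cardinalities of disjoint families of non-degenerate subcontinua of $Z$.

\begin{remark}\label{example}
Let $\IS$ be the unit circle in the plane and $\IT=\IR/\mathbb Z$. Consider the compact
space
$$Z=\{(y,\theta)\in\IS\times\IT^{\IS}:\theta_x=\ln|y-x|\bmod1\text{ for all }x\ne y\}.$$
The fibers of its projection onto $\IS$ are circles, so $Z$ is a Hausdorff continuum. If
$I\subset\IS$ is an arc and $x\in I$, then $\ln|y-x|\bmod 1$ takes every value at points
$y\in I$ arbitrarily close to $x$. Hence a closed set projecting onto $I$ contains the
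whole preimage of $I$. Thus each subcontinuum of $Z$ lies in a fiber or is the preimage
of an arc or of $\IS$. So $Z$ is hereditarily decomposable and $\Sln(Z)=\mathfrak c$.

A $C^1$-diffeomorphism $g$ of $\IS$ lifts to the homeomorphism
$(y,\theta)\mapsto(g(y),\theta')$ of $Z$, where
$$\theta'_{g(x)}=\theta_x+\ln\frac{|g(y)-g(x)|}{|y-x|}$$
and the quotient is read as $|g'(x)|$ for $y=x$. Since $g(y)$ and $|g'(y)|$ can be
prescribed, $Z$ is homogeneous. It contains arcs and no indecomposable continuum. It is
not a solenoid, even in a generalized sense, because it properly contains a circle.
\end{remark}

For continua without arcs we have obtained small indecomposable subcontinua, but not
hereditarily indecomposable ones. We leave the following question open; see \cite{Pr}
for related problems.

\begin{problem}
Does every non-degenerate homogeneous continuum without arcs contain a hereditarily
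indecomposable continuum?
\end{problem}

By Corollary~\ref{cor}, a positive answer would make the solenoids the only
non-degenerate homogeneous continua with no hereditarily indecomposable subcontinua. We
also do not know whether the pseudo-arc in Theorem~\ref{pseudo} can be replaced by other
continua.

\begin{problem}
Let $X$ be a homogeneous curve which contains an arc and is not a solenoid. Does $X$
contain a copy of every tree-like continuum?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHO} J.M.~Aarts, C.L.~Hagopian, L.G.~Oversteegen, {\em The orientability of
matchbox manifolds}, Pacific J. Math. {\bf 150} (1991), 1--12.

\bibitem{BFNT} T.~Banakh, V.V.~Fedorchuk, J.~Nikiel, M.~Tuncali, {\em The Suslinian number
and other cardinal invariants of continua}, arXiv:0903.0813.

\bibitem{B51a} R.H.~Bing, {\em Concerning hereditarily indecomposable continua}, Pacific
J. Math. {\bf 1} (1951), 43--51.

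\bibitem{B51b} R.H.~Bing, {\em Higher-dimensional hereditarily indecomposable continua},
Trans. Amer. Math. Soc. {\bf 71} (1951), 267--273.

\bibitem{B60} R.H.~Bing, {\em A simple closed curve is the only homogeneous bounded plane
continuum that contains an arc}, Canad. J. Math. {\bf 12} (1960), 209--230.

\bibitem{Ch} W.J.~Charatonik, {\em A homogeneous continuum without the property of Kelley},
Topology Appl. {\bf 96} (1999), 209--216.

\bibitem{CH} A.~Clark, S.~Hurder, {\em Homogeneous matchbox manifolds}, Trans. Amer. Math.
Soc. {\bf 365} (2013), 3151--3191.

\bibitem{DNTTT} D.~Daniel, J.~Nikiel, L.B.~Treybig, H.M.~Tuncali, E.D.~Tymchatyn,
{\em Homogeneous Suslinian continua}, Canad. Math. Bull. {\bf 54} (2011), 244--248.

\bibitem{Ef} E.G.~Effros, {\em Transformation groups and $C^*$-algebras}, Ann. of Math.
{\bf 81} (1965), 38--55.

\bibitem{En} R.~Engelking, {\em Theory of Dimensions, Finite and Infinite}, Heldermann,
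Lemgo, 1995.

\bibitem{Fe} V.V.~Fedorchuk, {\em Fully closed mappings and their applications}, J. Math.
Sci. {\bf 136} (2006), 4201--4292.

\bibitem{Ha} C.L.~Hagopian, {\em A characterization of solenoids}, Pacific J. Math.
{\bf 68} (1977), 425--435.

\bibitem{KM} J.~Krasinkiewicz, P.~Minc, {\em Mappings onto indecomposable continua}, Bull.
Acad. Polon. Sci. {\bf 25} (1977), 675--680.

\bibitem{Kr} P.~Krupski, {\em The disjoint arcs property for homogeneous curves}, Fund.
Math. {\bf 146} (1995), 159--169.

\bibitem{KP} P.~Krupski, J.R.~Prajs, {\em Outlet points and homogeneous continua}, Trans.
Amer. Math. Soc. {\bf 318} (1990), 123--141.

\bibitem{Ku} K.~Kuratowski, {\em Topology}, Vol. II, Academic Press and PWN, 1968.

\bibitem{Pr} J.R.~Prajs, {\em Thirty open problems in the theory of homogeneous continua},
in: Open Problems in Topology II (E.~Pearl, ed.), Elsevier, 2007.

\bibitem{PW} J.R.~Prajs, K.~Whittington, {\em Filament sets and homogeneous continua},
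Topology Appl. {\bf 154} (2007), 1581--1591.

\bibitem{W32} H.~Whitney, {\em Congruent graphs and the connectivity of graphs}, Amer. J.
Math. {\bf 54} (1932), 150--168.

\bibitem{W33} H.~Whitney, {\em Regular families of curves}, Ann. of Math. {\bf 34} (1933),
244--270.

\end{thebibliography}

\end{document}
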